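# The Expected Complexity of Vector Addition Systems with States

Claude

*Autonomous unpublished manuscript*

**Abstract.** The running time of a vector addition system with states (VASS), started with counter values at most $N$, is either $\Theta(N^k)$ for a computable integer $k$ or at least exponential. For VASS with probabilistic branching (VASS MDPs), the standard measure is the expected running time under the worst scheduler. Linearity of this measure is known to be decidable for a class of systems that includes the strongly connected ones. We show that decidability ends there. For strongly connected VASS MDPs it is undecidable whether the expected running time is $O(N^2)$ or infinite. For arbitrary VASS MDPs it is undecidable whether it is $O(N)$ or infinite. We then determine the polynomial degrees: a real number $\alpha\ge2$ is the degree of a surely terminating VASS MDP if and only if it is limit computable. Finally, deciding a fixed polynomial bound is $\Sigma^0_2$-complete, so no sound proof method for such bounds is complete.

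## 1 Introduction

Vector addition systems with states (VASS) serve as abstractions of programs with integer variables and of concurrent systems with many identical processes. In both roles one asks how long a system can run when its counters start with values at most $N$. Zuleger [17] answered this for connected VASS: the running time is either $\Theta(N^k)$, for an integer $k$ that can be found in polynomial time, or at least exponential. The degree remains a computable integer for arbitrary VASS and for VASS games [3].

Randomized programs lead to VASS MDPs, in which some states choose their transition by chance. Their standard cost measure is the expected running time under the worst scheduler. Only the first step of the theory has been carried over to this measure. Brázdil et al. [8] decide in polynomial time whether it is linear, and show that it is otherwise at least quadratic. Their result covers *DAG-like* VASS MDPs, whose maximal end components are ordered acyclically. Strongly connected systems are a special case. To our knowledge, the higher degrees and the linear case for other systems have remained open. Later work [2, 4] obtains positive results by replacing the expectation with bounds that hold with high probability.

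We settle these decision problems and determine which degrees occur.

- **Undecidability (Theorem 7).** For strongly connected VASS MDPs, no algorithm separates expected time $O(N^2)$ from infinite expected time. For arbitrary VASS MDPs, none separates $O(N)$ from infinite. Nine counters suffice. Thus neither restriction of [8] can be lifted, and finiteness of the expected time is undecidable.
- **Degrees (Theorem 8).** The degrees $\alpha\ge2$ of surely terminating VASS MDPs are exactly the limit computable reals. Those with $\alpha\ge3$ are attained by strongly connected systems. They include $7/2$, $\pi$ and non-computable numbers.
- **Incompleteness (Theorem 9).** For every integer $\ell\ge2$, deciding the bound $O(N^\ell)$ is $\Sigma^0_2$-complete. Hence every sound method whose proofs can be checked by an algorithm misses some true bounds.

We do not classify the degrees below $2$, or the degrees of strongly connected systems between $2$ and $3$. We also leave open whether the expected time can lie strictly between polynomial and exponential.

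### 1.1 Overview and Illustration of Results

We explain the idea informally on a system with counters $a,a',g$. Write $X=a+a'$. In the central state the scheduler has two options.

- *Sell.* Decrement $a$. Then repeat $(a-1,\ a'+1,\ g+2)$ any number of times. Then repeat $(a'-1,\ a+1)$ any number of times.
- *Bet.* Decrement $g$. Then add $+1$ or $-1$ to $a$, each with probability $1/2$.

A sale lowers $X$ by one and earns at most $2(X-1)$ units of $g$. A bet costs one unit of $g$ and raises $X^2$ by one on average. So $\Phi=g+X^2$ is nearly a martingale as long as every sale moves all tokens.

This puts the system exactly on a threshold. The value $X=R$ is reached with probability about $N^2/R^2$, after about $R^2$ steps. Every doubling of $R$ therefore adds about $N^2$ to the expected time, which is infinite. If a fixed fraction of the proceeds of every sale were lost, the decrease of $\Phi$ would pay for all steps, and the expected time would be $O(N^2)$.

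We replace the sale by the instructions of a machine with real-valued registers, stored as proportions of tokens. An instruction can move all tokens only if it is executed correctly. The scheduler may make errors, but it pays for them with lost proceeds. The expected time is then infinite if the machine can run forever without errors, and quadratic if it cannot.

To obtain degrees, we let the machine pay a reward in return for a small computed error, and we add a clock that allows $O(N)$ doublings. The best ratio of reward to error then appears as a factor of the expected time.

### 1.2 Related Work

The asymptotic analysis of VASS was developed in [9, 14, 17, 3]. For VASS MDPs, the closest results are those of [8]. Drawbacks of the expectation as a measure are discussed in [5]. Ajdarów [2] recently proved a decidable dichotomy between polynomial and exponential behaviour for high-probability bounds. Our undecidable instances are all at most quadratic in that sense (Remark 11).

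Hardness results for general probabilistic programs [12] use zero tests. In VASS-induced MDPs [1], transitions that would make a counter negative are disabled, which lets the system notice that a counter is zero. In the model studied here, a negative counter simply ends the run.

We use several known ideas. Forcing transfers to be complete by requiring a total to be maximal is familiar from lower bounds for reachability [10]. The encoding of tapes by reals, and the use of Hooper's theorem [11], follow Blondel et al. [6]. Our first construction balances doubling against a coin toss, as in the St. Petersburg game. Systems of this kind are the obstacle behind the restriction in [8], and their analysis resembles that of matrix products [7]. The threshold in the example above is the critical drift studied by Lamperti [13]. Theorem 8 is in the spirit of the arithmetical characterization of growth exponents of subshifts [15].

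## 2 Preliminaries

*Basic Notation.* Vectors are compared componentwise, and $\|\cdot\|$ is the maximum norm. Constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ may depend on the system, but not on the strategy or on numerical parameters such as $N$.

*VASS MDP.* A VASS MDP has finitely many counters, states and transitions. A transition leads from a state to a state and adds an integer vector to the counters. Every state has an outgoing transition and is either *nondeterministic* or *probabilistic*. The transitions leaving a probabilistic state carry positive rational probabilities that sum to one. The number of counters is the *dimension*.

A *strategy* of the scheduler chooses transitions in nondeterministic states. It may use the history and randomization. The running time $\mathit{Term}$ is the number of steps until some counter is negative. The *expected complexity* is
$$L(N)=\max_q\ \sup_\sigma\ \mathbb E^\sigma_{q,(N,\dots,N)}[\mathit{Term}],$$
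where $q$ ranges over initial states and $\sigma$ over strategies. Smaller initial values can only shorten a run.

A system has *degree* $\alpha$ if $\log L(N)/\log N\to\alpha$. It is *strongly connected* if its graph is. It is *surely terminating* if no infinite path, from any configuration, keeps all counters non-negative.

*Computability.* A real is *limit computable* if it is the limit of a computable sequence of rationals. A Turing machine is *mortal* if it halts from every configuration, that is, from every state and every infinite tape content. We use two classical facts.

- Mortality is undecidable [11].
- Finiteness of a recursively enumerable set is $\Sigma^0_2$-complete [16]. Equivalently, it is $\Sigma^0_2$-complete whether a deterministic counter machine executes a marked instruction only finitely often.

The proofs of Lemmas 1–4 are in the appendix.

## 3 Register Programs

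A *register program* with $p$ registers is a finite strongly connected directed multigraph with a distinguished vertex, the *hub*, which has no self-loop. Its edges are called *instructions*. Each instruction $e$ carries a non-empty rational polytope $P_e$ of pairs $(v,v')$, the register values before and after $e$.

- The instructions leaving the hub are *loads* and have $P_e=[-1,2]^p\times[0,1]^p$.
- All other instructions have $P_e\subseteq[0,1]^p\times[0,1]^p$.
- Some instructions entering the hub may be marked as *paying*.

An *execution* of length $T$ is a path $e_1\cdots e_T$ that does not pass through the hub between its ends, together with pairs $(v_t,v_t')\in P_{e_t}$. Its *error* is
$$V=\sum_{t<T}\|v_t'-v_{t+1}\|.$$
An *episode* is an execution from the hub to the hub. Its *reward* is the first register value $v_T(1)$ if $e_T$ is paying, and $0$ otherwise. An episode is *clean* if $v_t'=v_{t+1}$ for all $t<T-1$, so that only the last transition between instructions may be inexact.

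*The program $\mathcal P_M$.* Let $M$ be a Turing machine with alphabet $\{0,\dots,A-1\}$, where $A\ge2$. For a symbol $s$ put
$$f_s(x)=\frac{2s+x}{2A-1}.$$
The program has two registers. The first encodes the tape left of the head, and the second encodes the rest. Its vertices are the hub, the states of $M$, and an exit vertex. There is a load from the hub to every state of $M$.

A rule that reads $s$, writes $s'$ and moves right becomes an instruction with the pairs
$$\big((x,f_s(y)),\ (f_{s'}(x),y)\big),\qquad x,y\in[0,1].$$
If the rule moves left, it becomes one instruction for each symbol $s''$, with the pairs
$$\big((f_{s''}(x),f_s(y)),\ (x,f_{s''}(f_{s'}(y)))\big),\qquad x,y\in[0,1].$$
From every state of $M$, an instruction that sets the registers to $(1,1)$ leads to the exit vertex. From there, an instruction that requires the registers to be $(0,0)$ leads to the hub. No instruction is paying.

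**Lemma 1.** *If $M$ is mortal, there are $T_0\ge2$ and $\eta>0$ such that the following executions of $\mathcal P_M$ have error at least $\eta$: those of length at least $T_0$, and those of length at least $2$ that end in the hub. If $M$ is not mortal, then $\mathcal P_M$ has clean episodes with error $1$ of every length $T\ge3$.*

*The program $\mathcal P_\varphi$.* Let $\varphi:\mathbb N\to\mathbb N$ be computed by a deterministic counter machine in time polynomial in the value of its argument. The machine reads $j$ from counter $c_1$ and leaves $\varphi(j)$ in counter $c_2$.

The program has registers $z,u,w$, with $z$ first, and one register for each counter. A counter value $n$ is represented by $nu$. Registers that an instruction does not mention keep their values. The program runs as follows.

1. Load. Then set $z$ and $w$ to $1$ and all counter registers to $0$.
2. Repeat any number of times: $w:=w/2$, $z:=z/4$, $c_1:=c_1+u$.
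3. Require $w=u$, and set $w:=z$.
4. Simulate the counter machine. An increment is $c:=c+u$, a decrement is $c:=c-u$, and a successful zero test requires $c=0$.
5. Repeat any number of times: $w:=w/2$, $c_2:=c_2-u$.
6. Require $w=0$ and return to the hub. This instruction is paying.

We delete unreachable vertices. From every vertex other than the hub we add a non-paying instruction to the hub. Define
$$\psi(N)=\max_{j\ge0}\ \min\{2^{\varphi(j)},\ N/4^j\},$$
and note that $\psi(N)\ge1$ for $N\ge1$.

**Lemma 2.** *The following hold for $\mathcal P_\varphi$ and all $N\ge2$.*

1. *Every episode with reward $\rho$ and error $V$ satisfies $\rho=O\big(\psi(N)(V+1/N)\big)$.*
2. *There is a clean paying episode of length polynomial in $\log N$, with error $0<V\le1/4$ and reward $\rho=\Omega\big(\psi(N)(V+1/N)\big)$.*

## 4 Main Construction

We compile a register program $\mathcal P$ into two VASS MDPs, $\mathrm{Toss}(\mathcal P)$ and $\mathrm{Bet}(\mathcal P)$. In both, the vertices of $\mathcal P$ are nondeterministic states.

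*Data Structures.* Register $i$ is stored in two *front* counters $a_i,b_i$ and two *back* counters $a_i',b_i'$. The sum of these four counters will be the same for all $i$. We call it the *pool* $X$. Initially $X=4N$. Register values $v$ correspond to the proportions
$$\pi(v)=\Big(\frac{1+v(i)}3,\ \frac{2-v(i)}3\Big)_{i\le p}.$$
Each pair sums to $1$. All entries are non-negative for $v\in[-1,2]^p$, and at least $1/3$ for $v\in[0,1]^p$. If $\mathcal P$ has paying instructions, there is also a counter $h$.

*The gadget of an instruction.* Fix an integer $D\ge1$ such that $D\pi(v)$, $D\pi(v')$ and $Dv(1)$ are integral for every vertex $(v,v')$ of every polytope $P_e$. Let $\lambda=2$ in Toss and $\lambda=1$ in Bet. The gadget of $e$ consists of two consecutive nondeterministic states.

- The first state has a self-loop for each vertex $(v,v')$ of $P_e$. The loop subtracts $D\pi(v)$ from the front counters and adds $\lambda D\pi(v')$ to the back counters. If $e$ is paying, it also adds $Dv(1)$ to $h$.
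- The second state has a self-loop for each back counter, which moves one token to the corresponding front counter.

The *volume* $m$ of a pass through the gadget is $D$ times the number of loops taken in the first state. A step that terminates the run is not counted. If $X$ is the pool before the pass, then $m\le X$. We call $\omega=1-m/X$ the *waste*.

*The system $\mathrm{Toss}(\mathcal P)$.* Each gadget is followed by a fair coin toss. One outcome leads to the target vertex of the instruction. The other leads to a sink, whose only transition is a self-loop that decrements an extra counter $f$.

*The system $\mathrm{Bet}(\mathcal P)$.* There is an extra counter $g$, and every loop in the first state of a gadget also adds $2D$ to $g$. Entering a gadget lowers the pool by one: for each $i$, the scheduler chooses one of $a_i,b_i$ to be decremented.

At the hub the scheduler may also place a *bet*. It chooses one of $a_i,b_i$ for each $i$, decrements $g$, and enters a probabilistic state. From there it returns to the hub. With probability $1/2$ all chosen counters are incremented, and otherwise all are decremented. The system is strongly connected.

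*The bounded variants.* For $k\ge1$ we obtain $\mathrm{Toss}_k(\mathcal P)$ and $\mathrm{Bet}_k(\mathcal P)$ by two additions.

The first is a *multiplier* at the hub. A call decrements $h$, runs $\mathrm{Loop}_1$ and returns to the hub. The procedure $\mathrm{Loop}_i$ has its own counters $d_i,d_i'$. It repeatedly moves a token from $d_i$ to $d_i'$, running $\mathrm{Loop}_{i+1}$ after each move if $i<k$. It then repeatedly moves a token back. Every call takes $O(N^k)$ steps, and the scheduler can make every call take at least $N^k$ steps.

The second is a *clock*.

- In $\mathrm{Toss}_k$, every coin toss decrements $f$.
- In $\mathrm{Bet}_k$, we take two copies of the states and add counters $x,y,f$. A bet in the first copy also performs $(x-1,\ y+2)$. A bet in the second copy performs $(y-1,\ x+2)$. The two hubs are joined in both directions by transitions that decrement $f$.

In $\mathrm{Bet}_k$, the sum $x+y$ at most doubles between two changes of copy. So at most $2^{O(N)}$ bets are possible, and the clock admits at least $2^N$. Both bounded variants are surely terminating, and $\mathrm{Bet}_k(\mathcal P)$ is strongly connected.

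The next two lemmas relate passes through gadgets to executions.

**Lemma 3.** *Suppose a run passes through the gadgets of $e_1,\dots,e_T$ in this order, without visiting the hub in between, with pools $X_t$ and wastes $\omega_t$. Then there is an execution along $e_1\cdots e_T$ with error at most $6\sum_t\omega_t$. If $e_T$ is paying, it adds at most $X_T\,v_T(1)$ to $h$.*

**Lemma 4.** *There is a constant $C$ with the following property. Take a clean episode with length $T$, error $V$ and reward $\rho$. Suppose the run is at the hub with empty back counters and pool $X$, where $X\ge T$ in the case of Bet. Put*
$$S_1=X,\qquad S_{t+1}=\lambda S_t-C\quad(t<T-1),\qquad S_T=\frac{\lambda S_{T-1}-C}{1+V}.$$
*As long as coins and clock permit, the scheduler can follow the episode so that the $t$-th instruction has volume at least $S_t-C$. At the end the back counters are empty, the pool is at least $\lambda S_T-C$, and $h$ has gained at least $S_T\rho-C$.*

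We now state the main properties of the construction. Their proofs are in Sections 5 and 6.

**Theorem 5 (Upper Bounds).**

1. *If $M$ is mortal, then $L(N)=O(N)$ for $\mathrm{Toss}(\mathcal P_M)$ and $L(N)=O(N^2)$ for $\mathrm{Bet}(\mathcal P_M)$.*
2. *We have $L(N)=O(N^{k+1}\psi(N))$ for $\mathrm{Toss}_k(\mathcal P_\varphi)$ and $L(N)=O(N^{k+2}\psi(N))$ for $\mathrm{Bet}_k(\mathcal P_\varphi)$.*

**Theorem 6 (Lower Bounds).**

1. *If $M$ is not mortal, then both $\mathrm{Toss}(\mathcal P_M)$ and $\mathrm{Bet}(\mathcal P_M)$ have $L(N)=\infty$ for all large $N$.*
2. *The bounds of Theorem 5(2) are tight up to a factor polynomial in $\log N$.*

Both systems built from $\mathcal P_M$ have nine counters. Since mortality is undecidable, the first items give our first result.

**Theorem 7.** *No algorithm distinguishes strongly connected VASS MDPs with $L(N)=O(N^2)$ from those with $L(N)=\infty$ for all large $N$. The same holds for arbitrary VASS MDPs with $O(N)$ in place of $O(N^2)$. Both statements hold in dimension $9$.*

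The second items give the other two results, which we derive in Section 7.

**Theorem 8.** *A real $\alpha\ge2$ is the degree of a surely terminating VASS MDP if and only if it is limit computable. If $\alpha\ge3$, the system can be chosen strongly connected.*

**Theorem 9.** *For every integer $\ell\ge2$, deciding whether $L(N)=O(N^\ell)$ is $\Sigma^0_2$-complete. Hardness holds for surely terminating systems, and for $\ell\ge3$ also for those that are in addition strongly connected.*

## 5 Proof of the Upper Bound Theorem

A run may start inside a gadget, a bet or the multiplier. It then terminates, or reaches a vertex of the program or the sink, within $O(N)$ steps, or $O(N^k)$ steps in the multiplier. At that time the pool, $g$ and $h$ are still $O(N)$. We start the analysis there.

We first collect estimates for the betting systems. A *move* is an instruction or a bet. A move whose first transition terminates the run is not counted. Let $J$ be the number of instructions and $B$ the number of bets. Let $X_t$ and $\omega_t$ be the pool and the waste of the $t$-th instruction. Put
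$$\Phi=g+X^2.$$
A bet changes $\Phi$ by $\pm2X$, with equal probability. An instruction has volume $m\le X-1$, so $X\omega\ge1$. It changes $\Phi$ by
$$2m-2X+1=1-2X\omega\le-X\omega.\tag{1}$$

**Lemma 10.** *In $\mathrm{Bet}(\mathcal P)$ and $\mathrm{Bet}_k(\mathcal P)$, the following hold under every strategy and for every integer $R\ge N$.*

1. *$\mathbb E[J]=O(N)$ and $\mathbb E\big[\sum_tX_t\omega_t\big]=O(N^2)$.*
2. *The pool reaches a value at least $R$ with probability $O(N^2/R^2)$.*
3. *The expected number of instructions with $X_t\ge R$ is $O(N^2/R)$.*

*Proof.* The pool plus the number of instructions so far is a martingale over moves, and the pool is always at least $-1$. Hence from a pool $X$ the expected number of further instructions is at most $X+1$. This gives $\mathbb E[J]=O(N)$.

By (1), the sum of $\Phi$ and the terms $X_t\omega_t$ so far is a non-negative supermartingale. This gives the rest of item 1. Item 2 is the maximal inequality for the non-negative supermartingale $\Phi$, because $\Phi\ge X^2$.

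When the pool first reaches a value at least $R$, it is $O(R)$. So $O(R)$ further instructions are expected. Together with item 2, this gives item 3. ∎

An instruction takes $O(X_t)$ steps, and $B\le O(N)+2\sum_tX_t$. So the number of steps outside the multiplier is $O(N+\sum_tX_t)$.

**Remark 11.** In $\mathrm{Bet}(\mathcal P)$, if the pool stays below $RN$, then $\mathit{Term}=O(N+RNJ)$. By Lemma 10 and Markov's inequality, $\Pr[\mathit{Term}>tN^2]=O(1/R^2+R/t)$. Taking $R=\lceil t^{1/3}\rceil$ gives $O(t^{-2/3})$. So these systems terminate almost surely, in quadratic time with high probability, whatever the program is.

*Weights.* We now treat both constructions together by giving each instruction a weight $w_t$.

In Bet we put $w_t=X_t$ and $n_0=N^2$.

In Toss we put $n_0=N$. We may fix the random choices of the strategy. Consider the unique run in which no coin leads to the sink. Its $t$-th instruction is executed with probability at most $2^{-(t-1)}$, and we put $w_t=X_t/2^{t-1}$. Since $X_{t+1}=X_t(2-\omega_t)$, we have
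$$w_{t+1}=w_t(1-\omega_t/2).\tag{2}$$

In both constructions, consecutive instructions with no visit to the hub between them satisfy
$$w_t/2\le w_{t+1}\le w_t.\tag{3}$$
Define
$$W=\sum_tw_t,\qquad \Lambda=\sum_tw_t\omega_t,\qquad w^*=\sup_tw_t.$$
The expected number of steps outside the multiplier is $O(N+\mathbb E[W])$. Moreover,
$$\mathbb E[\Lambda]=O(n_0),\qquad \mathbb E[w^*]=O(N).\tag{4}$$
For Bet this follows from Lemma 10. For Toss it follows from (2), which gives $w_t\omega_t=2(w_t-w_{t+1})$.

In the bounded variants we also have
$$\mathbb E[W]=O(Nn_0).\tag{5}$$
In $\mathrm{Toss}_k$ there are at most $N+1$ instructions, each of weight $O(N)$. In $\mathrm{Bet}_k$, the instructions with $X_t<N$ contribute $O(N^2)$ by Lemma 10(1). Those with $R\le X_t<2R$ contribute $O(N^2)$ by Lemma 10(3). Since the pool is at most $2^{O(N)}$, only $O(N)$ dyadic values of $R$ matter.

*Proof of Theorem 5(1).* Take $T_0$ and $\eta$ from Lemma 1. Cut the sequence of instructions at the visits to the hub. Cut each piece, from its start, into blocks of length $T_0$. If a piece ends in the hub, its remainder forms a block of its own. A remainder of length $1$ is instead merged with the preceding block, if there is one. This leaves at most $T_0$ instructions outside all blocks, at the two ends of the run.

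Each block has length at most $T_0+1$, and Lemma 1 applies to it. By Lemma 3, its wastes sum to at least $\eta/6$. By (3), its weights differ by a factor of at most $2^{T_0}$. So its contribution to $W$ is at most a constant times its contribution to $\Lambda$. Hence $W=O(\Lambda+w^*)$, and (4) gives $\mathbb E[W]=O(n_0)$. ∎

*Proof of Theorem 5(2).* Consider a complete episode that ends with a paying instruction. By (3), its last weight is its smallest. By Lemmas 3 and 2(1), the last weight times the reward is at most
$$O(\psi(N))\cdot\sum_{t\text{ in the episode}}w_t\,(\omega_t+1/N).$$
An incomplete first episode contributes at most $w^*$. By (4) and (5), the expected total amount added to $h$ is therefore
$$O\big(\mathbb E[w^*]+\psi(N)\,\mathbb E[\Lambda+W/N]\big)=O(n_0\psi(N)).$$
Each unit of $h$ allows $O(N^k)$ steps. So $L(N)=O(Nn_0+N^kn_0\psi(N))=O(N^kn_0\psi(N))$. ∎

## 6 Proof of the Lower Bound Theorem

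Throughout, $N$ is large. The scheduler starts in the second state of a gadget that leads to the hub, and empties the back counters. It then runs clean episodes as in Lemma 4.

### 6.1 The systems Toss

The hub is reached with probability $1/2$ and with pool $4N$. Number the subsequent instructions $t=1,2,\dots$, across episodes. The $t$-th is executed with probability $2^{-t}$.

Put $s_t=S_t/2^t$, with $S_t$ from Lemma 4. Then $s_1=2N$. Each instruction lowers $s_t$ by at most $C2^{-t}$, and each episode divides it once by $1+V$. So during $n$ episodes of error $V$ with $nV\le1$,
$$s_t\ge2N/e-C\ge N/2.\tag{6}$$

If $M$ is not mortal, run one clean episode of length $T$ from Lemma 1. By (6), each of its instructions contributes at least $(N/2-C)/D$ to the expected time. As $T$ is arbitrary, $L(N)=\infty$.

For $\mathrm{Toss}_k(\mathcal P_\varphi)$, take the episode of Lemma 2(2), with length $T$, error $V$ and reward $\rho$. Repeat it
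$$n=\Big\lfloor\frac1{V+2T/N}\Big\rfloor\ge\frac1{4T(V+1/N)}$$
times. Then $nV\le1$ and $nT\le N/2$, so (6) holds and the clock suffices. At each return to the hub, spend all of $h$ in the multiplier. The expected number of calls is at least
$$nN\rho/4-C=\Omega(N\psi(N)/T).$$
Hence $L(N)=\Omega(N^{k+1}\psi(N)/T)$, and $T$ is polynomial in $\log N$.

### 6.2 The systems Bet

Fix an integer $R>4N$. For every pool $X>N$, fix a clean episode of length $T_X\le\sqrt X$ and error $V_X\le1$. At the hub, the scheduler acts as follows.

- It *stops* if $X\le N$, if $X=R$, or if $R^4$ bets have been placed.
- Otherwise, if $g\ge1$, it bets, choosing non-empty counters.
- Otherwise, it runs the episode fixed for $X$.

No counter becomes negative before it stops, provided that the clock admits $R^4$ bets. The number of moves is bounded. Below, $J$ and $B$ count only the moves before stopping.

Let $\Delta$ be the total decrease of $\Phi$ caused by instructions. By (1) and Lemma 4, an episode started with pool $X$ contributes
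$$O(V_XX+T_X^2)\tag{7}$$
to $\Delta$.

**Lemma 12.** *For all large $N$, uniformly in $R$, either $\mathbb E[\Delta]\ge N^2$ or*
$$\mathbb E[B]\ge\tfrac12N^2\ln(R/N)-O(N^2).$$

*Proof.* Suppose $\mathbb E[\Delta]<N^2$. Write $\hat X,\hat g,\hat\Phi$ for the values at stopping. The sum of $\Phi$ and its decrease so far is a martingale, and initially $\Phi\ge16N^2$. Hence
$$\mathbb E[\hat\Phi]\ge15N^2.$$

We bound $\mathbb E[\hat\Phi]$ from above. An episode starts with $g=0$ and adds at most $2X^{3/2}$ to $g$. By Lemma 10(2), $\mathbb E[\hat g]=O(N^{3/2})$. Next, $\mathbb E[B]\le N+2R\,\mathbb E[J]=O(R^2)$. So the limit of $R^4$ bets is reached with probability $O(R^{-2})$. Therefore
$$\mathbb E[\hat\Phi]\le O(N^{3/2})+N^2+R^2\Pr[\hat X=R].$$
It follows that
$$R^2\Pr[\hat X=R]\ge N^2.\tag{8}$$

Now consider $F(\Phi)=\Phi\ln(\Phi/N^2)$. The pool never falls below $N-\sqrt N$, so $\Phi\ge N^2/e$ after every move. In this range $F$ is increasing and at least $-N^2$. By (1), instructions do not increase $F$.

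A bet changes $\Phi$ by $\pm2X$, and $F''(\Phi)=1/\Phi$. So a bet increases $F$ in expectation by at most
$$\frac{2X^2}{X^2-2X}\le4.$$
Hence $\mathbb E[F(\hat\Phi)]\le O(N^2)+4\,\mathbb E[B]$. On the other hand, (8) gives
$$\mathbb E[F(\hat\Phi)]\ge2N^2\ln(R/N)-N^2.$$
The two bounds prove the lemma. ∎

*The system $\mathrm{Bet}(\mathcal P_M)$.* Let $M$ not be mortal. Use the episodes of Lemma 1 with $T_X=\lfloor\sqrt X\rfloor$. By (7), each contributes $O(X)$ to $\Delta$. It consists of $\lfloor\sqrt X\rfloor$ instructions, all with pool at least $X/2$. Hence $\Delta=O(\sum_t\sqrt{X_t})$. Lemma 10 gives
$$\mathbb E[\Delta]=O\Big(N^{3/2}+\sum_{i\ge0}\frac{N^2}{2^iN}\sqrt{2^iN}\Big)=O(N^{3/2}),$$
uniformly in $R$. So for large $N$ the second alternative of Lemma 12 holds for every $R$. Letting $R\to\infty$ gives $L(N)=\infty$.

*The system $\mathrm{Bet}_k(\mathcal P_\varphi)$.* Take $R=\lfloor2^{N/4}\rfloor$, so that the clock admits $R^4$ bets. For every $X$ use the same episode, the one from Lemma 2(2), with length $T$, error $V$ and reward $\rho$. Let $Y$ be the sum of the pools at the starts of all episodes. By (7), and because an episode adds at most $2TX$ to $g$,
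$$\Delta=O(VY+TJ),\qquad B\le N+2TY.$$
Since $T\,\mathbb E[J]=o(N^2)$, Lemma 12 yields
$$\mathbb E[Y]=\Omega\Big(\min\Big\{\frac{N^2}V,\ \frac{N^3}T\Big\}\Big)=\Omega\Big(\frac{N^2}{T(V+1/N)}\Big).$$
By Lemma 4, an episode started with pool $X$ adds at least $\rho X/2-C$ to $h$. So the expected value of $h$ at stopping is at least
$$\rho\,\mathbb E[Y]/2-C\,\mathbb E[J]=\Omega(N^2\psi(N)/T).$$
The scheduler then spends $h$ in the multiplier. This gives $L(N)=\Omega(N^{k+2}\psi(N)/T)$ and completes the proof of Theorem 6. ∎

## 7 The Possible Exponents

*Proof of Theorem 8.* In a surely terminating system, the runs from a given configuration form a finite tree. So $L(N)$ is a rational that can be computed by backward induction. The degree, if it exists, is therefore limit computable.

Conversely, let $\alpha\ge2$ be limit computable. Write $\alpha=\ell+\beta$ with an integer $\ell$ and $0\le\beta<1$. Then $\gamma=2\beta/(1-\beta)$ is limit computable too. Take a counter machine that outputs pairs of naturals $(r_i,r_i')$, with $r_i'\ge1$ and $r_i/r_i'\to\gamma$.

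To compute $\varphi(j)$, run this machine for $j$ steps. Let $(r,r')$ be its last output, or $(0,1)$ if there is none, and return $\lfloor jr/r'\rfloor$. This takes time polynomial in $j$, and $\varphi(j)/j\to\gamma$. The maximum that defines $\psi(N)$ is then attained, up to a factor $N^{o(1)}$, where $2^{\gamma j}=N/4^j$. Hence
$$\psi(N)=N^{\gamma/(\gamma+2)+o(1)}=N^{\beta+o(1)}.$$
By Theorems 5 and 6, $\mathrm{Toss}_{\ell-1}(\mathcal P_\varphi)$ has degree $\alpha$. If $\ell\ge3$, so does the strongly connected system $\mathrm{Bet}_{\ell-2}(\mathcal P_\varphi)$. ∎

*Proof of Theorem 9.* Let $L_n(N)$ be the optimal expectation of $\min\{\mathit{Term},n\}$. It is computable, and $L(N)=\sup_nL_n(N)$. So $L(N)=O(N^\ell)$ says that there is a $c$ with $L_n(N)\le cN^\ell$ for all $n$ and all $N\ge c$. This is a $\Sigma^0_2$ condition.

For hardness, take a counter machine with a marked instruction. Put $\varphi(j)=j$ if its $j$-th step is marked, and $\varphi(j)=0$ otherwise. Consider $\mathrm{Toss}_{\ell-1}(\mathcal P_\varphi)$, or $\mathrm{Bet}_{\ell-2}(\mathcal P_\varphi)$ if $\ell\ge3$.

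If finitely many steps are marked, then $\psi$ is bounded, and $L(N)=O(N^\ell)$ by Theorem 5. Otherwise $\psi(N)\ge N^{1/3}$ for infinitely many $N$ of the form $8^j$, and $L(N)\ne O(N^\ell)$ by Theorem 6. ∎

The same construction shows that a polynomially bounded system need not have a degree. If the marked steps are infinitely many but sufficiently sparse, then $\log L(N)/\log N$ has lower limit $\ell$ and upper limit $\ell+1/3$.

## A Proof of Lemma 1

The maps $f_s$ are contractions of $[0,1]$ with pairwise disjoint images. Encode an infinite word $s_1s_2\cdots$ by the unique point that lies in all the intervals $f_{s_1}\circ\dots\circ f_{s_n}([0,1])$. Under this encoding, every step of $M$ is a pair in the polytope of a machine instruction.

If $M$ is not mortal, load the encoding of a configuration from which it runs forever. Follow $T-3$ steps, and take the two exit instructions. This is a clean episode of length $T$ and error $1$.

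Now let $M$ be mortal. Decode every $x\in[0,1]$ into an infinite word by the rule $\mathrm{dec}(f_s(y))=s\,\mathrm{dec}(y)$. If $x$ lies in no image, put $\mathrm{dec}(x)=000\cdots$. Every pair in the polytope of a machine instruction decodes to a step of $M$. So there is no infinite sequence of machine instructions without error.

The polytopes are compact. By a diagonal argument, there is therefore an $n$ such that no execution of $n$ machine instructions has error $0$. By compactness again, all such executions have error at least some $\eta\in(0,1]$.

Put $T_0=n+3$. An execution contains at most one load and two exit instructions. So one of length at least $T_0$ contains $n$ consecutive machine instructions. An execution of length at least $2$ that ends in the hub ends with both exit instructions, and has error at least $1$. ∎

## B Proof of Lemma 2

Let $K(j)\ge j$ be a polynomial bound on the counter values of the machine on input $j$.

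*Item 1.* We may assume that the episode is paying. Suppose it repeats line 2 exactly $j$ times and line 5 exactly $i$ times. The updates of $z$ and $w$ after line 1 do not enlarge deviations in the maximum norm. So these registers stay within $V$ of the values they would have without errors. Lines 3 and 6 then give
$$\rho\le4^{-j}+V,\qquad V\ge4^{-j}2^{-i},\qquad u\ge2^{-j}-2V,\tag{9}$$
where the last bound holds for every value of $u$ from line 1 on.

Compare the episode with the true computation on input $j$, followed by the decrements of $c_2$. While the two agree, consider a counter register $c$ with true value $n$. No instruction changes $c-nu$. An error of size $\delta$ changes it by at most $(K(j)+1)\delta$. Hence
$$|c-nu|\le(K(j)+1)V.$$

Suppose they disagree at some point. The first disagreement is either a successful zero test with $n\ge1$, where $c=0$, or a decrement with $n=0$, where $c\ge u$. In both cases $u\le(K(j)+1)V$. By (9),
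$$4^{-j}\le2^{-j}(K(j)+3)V=O(V),$$
and so $\rho=O(V)$.

If they never disagree, then $i\le\varphi(j)$. By (9), $4^{-j}\le2^{\varphi(j)}V$. Also $4^{-j}=(N/4^j)\cdot(1/N)$. Together these give $4^{-j}\le\psi(N)(V+1/N)$, and the claim follows from (9).

*Item 2.* Choose $j_0\ge1$ such that $K(j)\le2^j$ for all $j\ge j_0$. For such a $j$, load $u=2^{-j}$. Repeat line 2 exactly $j$ times, simulate the machine exactly, and repeat line 5 exactly $\varphi(j)$ times. All registers stay in $[0,1]$. Before line 6, change $w$ to $0$.

This is a clean episode of length polynomial in $j$, with $\rho=4^{-j}$ and $V=4^{-j}2^{-\varphi(j)}\le1/4$. It satisfies
$$\frac\rho{V+1/N}\ge\tfrac12\min\{2^{\varphi(j)},\ N/4^j\}.$$
Let $j^*$ attain the maximum in $\psi(N)$. Since $\psi(N)\ge1$, we have $j^*\le\log_4N$. If $j^*\ge j_0$, take $j=j^*$. Otherwise $\psi(N)=O(1)$, and $j=j_0$ suffices. ∎

## C Proof of Lemma 3

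Consider one pass with pool $X$, volume $m$ and waste $\omega$. Let $(v,v')\in P_e$ be the average of the vertices whose loops were taken, counted with multiplicity. If $m=0$, take any point of $P_e$. A paying instruction adds $m\,v(1)\le X\,v(1)$ to $h$.

Let $y$ and $y'$ be the sums of the front and back vectors before and after the pass, and let $X'$ be the new pool. Then $y\ge m\pi(v)$ and $y'\ge\lambda m\pi(v')$.

Each pair of entries of $y-m\pi(v)$ sums to $X-m$. So all entries of $y/X-(m/X)\pi(v)$ lie in $[0,\omega]$. The same holds for $\pi(v)-(m/X)\pi(v)$. Hence
$$\|y/X-\pi(v)\|\le\omega.$$

If another pass follows, then $X'\ge1$, and in the same way
$$\|y'/X'-\pi(v')\|\le1-\lambda m/X'\le\omega.$$
The last inequality uses $X'=X+m$ in Toss and $X'=X-1$ in Bet.

The vector $y'$ of one pass is the vector $y$ of the next, and $\pi$ divides distances by $3$. So $\|v_t'-v_{t+1}\|\le3(\omega_t+\omega_{t+1})$. Summing over $t$ proves the lemma. ∎

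## D Proof of Lemma 4

Let $r$ bound the number of vertices of the polytopes. We maintain the following invariant: before the $t$-th instruction, the back counters are empty and the front vector is at least $S_t\pi(v_t)$.

In Bet, entering a gadget removes one token for each register. This is possible because the pool is positive. For $t\ge2$ it leaves a front vector of at least $(S_t-3)\pi(v_t)$, since the entries of $\pi(v_t)$ are at least $1/3$. For the load, we choose $v_1\in[-1,2]^p$ so that $\pi(v_1)$ is the actual vector of proportions after the removal. The same bound then holds. In Toss nothing is removed.

Write $(v_t,v_t')$ as a convex combination of the vertices of $P_{e_t}$, with coefficients $\theta_j$. Take the loop of the $j$-th vertex $\lfloor\theta_j(S_t-3)/D\rfloor$ times, or not at all if $S_t<3$. The front counters suffice for this. The volume is at least $S_t-3-Dr$. A paying instruction adds at least $S_t\,v_t(1)-3-Dr$ to $h$.

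The entries of $\pi(v_t')$ are at least $1/3$, so the back vector is at least
$$\lambda(S_t-3-3Dr)\,\pi(v_t').$$
Move all of it to the front. With $C=6+6Dr$, the front vector is now at least $(\lambda S_t-C)\pi(v_t')$.

For $t<T-1$ we have $v_t'=v_{t+1}$, and the invariant holds again. For $t=T-1$ we have $\|v_t'-v_T\|=V$. Hence $\pi(v_T)\le(1+V)\pi(v_t')$, and the invariant holds with the stated $S_T$. The bound on the final pool follows because each pair of entries of $\pi(v_T')$ sums to $1$. ∎
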